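\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\hyp}[4]{{}_{#1}F_{#2}\biggl[\genfrac{}{}{0pt}{}{#3}{#4};1\biggr]}

\begin{document}
\title{Multiple $t$-Values of Height One\\ by Direct Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. E. Hoffman showed that the generating function of the multiple
$t$-values $t(n,1,\dots,1)$ is a rational function times a ${}_3F_2$
series at 1. His proof and the later ones pass through differential
equations. We prove the theorem, with its exact radii of convergence,
by sorting the terms of the defining series according to their largest
denominator: each group of terms adds up to one term of the ${}_3F_2$.
The same computation gives the extension of Z. Li and Z. Wang to
arbitrary height and level. We also give short proofs of Hoffman's
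generating functions for repeated arguments, including the alternating
case.
\end{abstract}

\section{Introduction}
Let $i_1,\dots,i_k$ be positive integers with $i_1\ge2$. Allowing only
odd denominators in the series for the multiple zeta value
$\zeta(i_1,\dots,i_k)$ produces the multiple $t$-value
\begin{equation}
\label{def}
t(i_1,\dots,i_k)=\sum_{\substack{n_1>\dots>n_k\ge1\\ \text{all $n_j$ odd}}}
\frac1{n_1^{i_1}\cdots n_k^{i_k}}
\end{equation}
of M. E. Hoffman \cite{H}. The string $(i_1,\dots,i_k)$ has weight
$i_1+\dots+i_k$ and depth $k$, and its height is the number of its
entries that exceed 1. Writing $\{a\}_n$ for a string of $n$ copies of
$a$, we can assemble the values of height one into the series
\[
H(x,y)=\sum_{i,j\ge1}t(i+1,\{1\}_{j-1})x^iy^j .
\]
For multiple zeta values the analogous series is
$1-\Gamma(1-x)\Gamma(1-y)/\Gamma(1-x-y)$ (see \cite{BBB}). Hoffman's
theorem \cite[Thm. 5.1]{H} is that
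\begin{equation}
\label{main}
H(x,y)=\frac{xy}{1-x}\,
\hyp{3}{2}{\frac{1+y}2,\ \frac{1-x}2,\ 1}{\frac32,\ \frac{3-x}2} .
\end{equation}
Here, with $(a)_s=a(a+1)\cdots(a+s-1)$ and empty products equal to 1,
\[
\hyp{p+1}{p}{a_0,\dots,a_p}{b_1,\dots,b_p}
=\sum_{s=0}^\infty\frac{(a_0)_s\cdots(a_p)_s}{s!\,(b_1)_s\cdots(b_p)_s} .
\]
(In the January 2019 version of \cite{H} the factor $xy/(1-x)$ occurs
in the proof but is left out of the statement. It cannot be omitted,
since $H(0,0)=0$.)
\par
The proof in \cite{H} attaches a power series in an auxiliary variable
to each string and finds rules for differentiating these series. It
then solves two differential equations in succession, using Euler's
integral for ${}_2F_1$ and a formula for the product of two ${}_2F_1$'s.
Z. Li and Y. Song \cite{LS} obtained Eq. (\ref{main}) as a special case
of a formula for sums of fixed weight, depth and height. Following
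Y. Ohno and D. Zagier \cite{OZ}, they turn the same differentiation rules
into a pair of differential equations, eliminate one unknown, and solve
the resulting second-order equation by a recurrence on its Taylor
coefficients. Li and Z. Wang \cite{LW1,LW2} carried that method over to
general level and to interpolated values.
\par
In \S2 we prove Eq. (\ref{main}) straight from the definition
(\ref{def}). The terms of $H(x,y)$ with $n_1=2s+1$ add up to the $s$th
term on the right-hand side, as one sees by summing a geometric series
and multiplying out a finite product. No auxiliary function,
differential equation or hypergeometric identity is needed. We then
recover the corollaries drawn in \cite[\S5]{H}, among them
\begin{equation}
\label{cat}
t(2)+t(2,1)+t(2,1,1)+\cdots=2G,\qquad
G=\sum_{l=0}^\infty\frac{(-1)^l}{(2l+1)^2} .
\end{equation}
\par
We claim no credit for the device of writing nested sums as coefficients
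of a product, which goes back to Euler. Zagier \cite{Z} used it to
reach a hypergeometric series for $\zeta(2,\dots,2,3,2,\dots,2)$. The
work closest to ours is that of K. C. Au and S. Charlton. In
\cite[\S2.1]{AC} they state the general principle that such products
give hypergeometric generating functions for interpolated multiple zeta
values and $t$-values whose repeating blocks have length one, and in
\cite[\S3.1]{AC} they apply it to a family of interpolated multiple zeta
values of height one. Our \S2 is an instance of their principle.
Similar products are used for maximal height by Charlton, Hoffman and
N. Sato \cite{CHS}, and Wang \cite[\S3]{W} keeps track of weight, depth
and height one denominator at a time for finite multiple zeta values of
level two. What we add is the observation that this device, with one
estimate, replaces the whole of the proofs described above.
\par
The last two sections are not needed for Eq. (\ref{main}). In \S3 we
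show that nothing is lost in generality by giving up differential
equations: the same computation proves \cite[Thm. 2.1]{LW2}, which
contains the generating functions of \cite{LS} and \cite{LW1}. In \S4
we treat the generating functions for repeated arguments found in
\cite[Thms. 3.4, 6.1]{H}.

\section{The generating function in height one}
\begin{thm}[Hoffman]
\label{ht1}
For complex $x,y$ with $|x|<1$ and $|y|<2$, both sides of
Eq. (\ref{main}) converge absolutely, and they are equal.
\end{thm}
\begin{proof}
By definition, $H(x,y)$ is the sum of the terms
\[
\frac{x^i}{n_1^{i+1}}\cdot\frac{y^j}{n_2\cdots n_j}
\]
over $i,j\ge1$ and odd $n_1>\dots>n_j\ge1$. Fix $n_1=n=2s+1$. The sum
over $i$ is geometric, and $\{n_2,\dots,n_j\}$ runs through all subsets
of $\{1,3,\dots,2s-1\}$. So the terms with $n_1=n$ add up to $xy$ times
\begin{equation}
\label{term}
\frac1{n(n-x)}\prod_{h=1}^s\left(1+\frac y{2h-1}\right)
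=\frac{(1+y)(3+y)\cdots(2s-1+y)}{3\cdot5\cdots(2s+1)}\cdot\frac1{2s+1-x}.
\end{equation}
The two fractions on the right are
\[
\frac{\left(\frac{1+y}2\right)_s}{\left(\frac32\right)_s}
\qquad\text{and}\qquad
\frac1{1-x}\cdot
\frac{\left(\frac{1-x}2\right)_s}{\left(\frac{3-x}2\right)_s} .
\]
Since $(1)_s=s!$, summing over $s\ge0$ gives Eq. (\ref{main}).
\par
To justify the rearrangement, make the same computation with $|x|$ and
$|y|$, so that every term is nonnegative. From $1+u\le e^u$ and
$1+\frac13+\dots+\frac1{2s-1}\le1+\frac12\log n$ we see that the
left-hand side of Eq. (\ref{term}) is then $O(n^{|y|/2-2})$. This is
summable because $|y|<2$, so all the series above converge absolutely.
\end{proof}
Neither radius can be increased. If $x=1$ and $y>0$, the part
$y\sum_it(i+1)$ of $H(x,y)$ diverges, since $t(i+1)>1$. If $0<x<1$ and
$y=2$, the quantity (\ref{term}) is $1/(2s+1-x)$, and again $H(x,y)$
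diverges.
\par
We may also keep the first argument fixed. The resulting formula is
recorded in \cite[\S2.1]{LS}, and its cases $y=0$ and $y=1$ are
\cite[Cors. 5.1, 5.2]{H}.
\begin{cor}
\label{fixed}
For integers $p\ge2$ and $|y|<2$,
\[
\sum_{j=1}^\infty t(p,\{1\}_{j-1})y^{j-1}
=\sum_{s=0}^\infty
\frac{\left(\frac{1+y}2\right)_s}{\left(\frac32\right)_s(2s+1)^{p-1}}
=\hyp{p+1}{p}{1,\ \frac{1+y}2,\ \left\{\frac12\right\}_{p-1}}
{\left\{\frac32\right\}_p} .
\]
\end{cor}
\begin{proof}
Leave out the sum over $i$ in the preceding proof, so that $1/n^p$ takes
the place of $1/(n(n-x))$ in Eq. (\ref{term}). This gives the first
equality. For the second, write each factor $1/(2s+1)$ as
$(\frac12)_s/(\frac32)_s$.
\end{proof}
The case $p=2$, $y=1$ is evaluated in \cite{H} by reference to a table.
For completeness we include the classical calculation.
\begin{cor}
Eq. (\ref{cat}) holds.
\end{cor}
\begin{proof}
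Wallis's integral is
$\int_0^{\pi/2}\cos^{2s+1}\theta\,d\theta=s!/(\frac32)_s$. By Corollary
\ref{fixed} and monotone convergence, the sum in question is therefore
\[
\int_0^{\pi/2}\sum_{s=0}^\infty\frac{\cos^{2s+1}\theta}{2s+1}\,d\theta
=-\int_0^{\pi/2}\log\tan\frac\theta2\,d\theta
=-2\int_0^1\frac{\log u}{1+u^2}\,du .
\]
Now expand $1/(1+u^2)$ in powers of $u$. The integrals
$\int_0^1u^{2l}|\log u|\,du=(2l+1)^{-2}$ have a finite sum, so we may
integrate term by term, and we get $2G$.
\end{proof}

\section{Sums of fixed weight, depth and height}
Fix integers $1\le a\le N$ and a complex number $r$. The interpolated
multiple $t$-values of level $N$ studied in \cite{LW2} are
\[
t^r_{N,a}(i_1,\dots,i_k)=
\sum_{\substack{n_1\ge\dots\ge n_k\ge1\\ \text{all $n_j\equiv a \bmod N$}}}
\frac{r^{\#\{j\,:\,n_j=n_{j+1}\}}}{n_1^{i_1}\cdots n_k^{i_k}} ,
\]
where $i_1\ge2$ and $0^0=1$. Thus $t^0_{2,1}=t$ and $t^0_{1,1}=\zeta$,
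while $r=1$ gives the star values. Put
\[
\Phi(x,y,z)=\sum_I t^r_{N,a}(I)\,x^{w-k-h}y^{k-h}z^{h-1},
\]
where $I$ runs over all strings with first entry at least 2, and
$w,k,h$ are the weight, depth and height of $I$. Define
$\alpha_1,\alpha_2,\beta_1,\beta_2$ by factoring two quadratic
polynomials in $m$:
\begin{align*}
A(m)&=(m-x)(m-ry)-rz=(m-\alpha_1)(m-\alpha_2),\\
B(m)&=(m-x)(m+(1-r)y)+(1-r)z=(m+\beta_1)(m+\beta_2).
\end{align*}
The next result is \cite[Thm. 2.1]{LW2}, where our $x,y,z$ appear as
formal variables $u,v,w^2$. We prove it on a neighborhood of the origin,
which implies the identity of Taylor series.
\begin{thm}[Li and Wang]
\label{oz}
If $|x|\le\frac12$ and $(1+|r|)(|y|+2|z|)\le\frac14$, then
\[
\Phi(x,y,z)=\frac1{A(a)}\,
\hyp{3}{2}{\frac{a+\beta_1}N,\ \frac{a+\beta_2}N,\ 1}
{\frac{a-\alpha_1}N+1,\ \frac{a-\alpha_2}N+1} .
\]
\end{thm}
\begin{proof}
The monomial attached to $I$ is a product over its entries. The first
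entry gives $x^{i_1-2}$, and a later entry $i$ gives $y$ if $i=1$ and
$x^{i-2}z$ if $i\ge2$. Summed over all its possible values, a later
entry with denominator $m$ thus contributes
\[
f(m)=\frac ym+\sum_{i\ge2}\frac{x^{i-2}z}{m^i}=\frac ym+\frac z{m(m-x)} .
\]
Fix $n_1=n=a+sN$. Each of the smaller denominators
$m=a,a+N,\dots,n-N$ may be used any number of times, with a factor $r$
for every use after the first. It therefore contributes the factor
\begin{equation}
\label{small}
1+f(m)+rf(m)^2+r^2f(m)^3+\cdots=\frac{1+(1-r)f(m)}{1-rf(m)}
=\frac{B(m)}{A(m)} .
\end{equation}
The denominator $n$ is used by the first entry and by any number of
later ones, and contributes
\begin{equation}
\label{large}
\frac1{n(n-x)}\left(1+rf(n)+r^2f(n)^2+\cdots\right)=\frac1{A(n)} .
\end{equation}
Hence
\[
\Phi(x,y,z)=\sum_{s=0}^\infty
\frac{B(a)B(a+N)\cdots B(a+(s-1)N)}{A(a)A(a+N)\cdots A(a+sN)} ,
\]
and inserting the factorizations of $A$ and $B$ gives the stated series.
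\par
For absolute convergence, replace $x,y,z,r$ by their absolute values.
The hypotheses then give $(1+r)f(m)\le1/(4m)$. So the factor
(\ref{small}) is at most $1+1/(2m)$ and the factor (\ref{large}) is at
most $4/n^2$. It follows that the terms with $n_1=n$ add up to
$O(n^{-3/2})$, which is summable.
\end{proof}
For $N=2$ and $a=1$, the cases $r=0$ and $r=1$ are the two main
theorems of \cite{LS}.

\section{Repeated arguments}
When all the arguments agree there is no need to single out $n_1$, and
the generating function is itself a product (cf. \cite{BBB} and
\cite[\S2.1]{AC}). For $n\ge2$, multiplying out gives
\[
Z_n(x):=1+\sum_{k=1}^\infty\zeta(\{n\}_k)x^{nk}
=\prod_{m\ge1}\left(1+\frac{x^n}{m^n}\right),
\]
everything being absolutely convergent. The factors with $m$ even make
up $Z_n(x/2)$, so for $|x|<2$
\[
1+\sum_{k=1}^\infty t(\{n\}_k)x^{nk}
=\prod_{\text{$m\ge1$ odd}}\left(1+\frac{x^n}{m^n}\right)
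=\frac{Z_n(x)}{Z_n(x/2)} .
\]
This is \cite[Thm. 3.4]{H}.
\par
The alternating values of \cite[\S6]{H} with a repeated argument
$n\ge1$ are
\[
t(\{\bar n\}_k)=\lim_{M\to\infty}\sum_{M\ge h_1>\dots>h_k\ge1}
\frac{(-1)^{h_1+\dots+h_k}}{(2h_1-1)^n\cdots(2h_k-1)^n} .
\]
\begin{thm}
\label{alt}
For odd $n\ge1$ and all complex $x$,
\[
1+\sum_{k=1}^\infty t(\{\bar n\}_k)x^{nk}
=\prod_{\omega^n=1}
\left(\cos\frac{\pi\omega x}4-\sin\frac{\pi\omega x}4\right).
\]
\end{thm}
\begin{proof}
Take Euler's product $\sin\pi u=\pi u\prod_{l\ge1}(1-u^2/l^2)$ at
$u=\frac{1-x}4$ and divide it by its value at $u=\frac14$. This gives
the classical formula
\[
\cos\frac{\pi x}4-\sin\frac{\pi x}4
=(1-x)\prod_{l=1}^\infty
\left(1+\frac x{4l-1}\right)\left(1-\frac x{4l+1}\right).
\]
The individual factors tend to 1, so the polynomials
$P_M(x)=\prod_{h=1}^M\bigl(1+\frac{(-1)^hx}{2h-1}\bigr)$ converge to the
left-hand side, uniformly on compact sets. As $n$ is odd,
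$\prod_{\omega^n=1}(1+\omega c)=1+c^n$, and therefore
\[
\prod_{\omega^n=1}P_M(\omega x)
=\prod_{h=1}^M\left(1+\frac{(-1)^hx^n}{(2h-1)^n}\right).
\]
The coefficient of $x^{nk}$ on the right is the $M$th partial sum of
$t(\{\bar n\}_k)$. Taylor coefficients pass to locally uniform limits,
so letting $M\to\infty$ finishes the proof.
\end{proof}
The $n$th roots of unity are $(-1)^je^{\pi ij/n}$ for $0\le j<n$, and
$(\cos\theta-\sin\theta)^2=1-\sin2\theta$. So the product in Theorem
\ref{alt} equals
\[
\prod_{j=0}^{n-1}
\left(1-(-1)^j\sin\left(e^{\frac{\pi ij}n}\frac{\pi x}2\right)\right)^{\frac12},
\]
each square root being the analytic one with value 1 at $x=0$. This is
the form given in \cite[Thm. 6.1]{H}. The two explicit evaluations of
\cite[\S6]{H} can now be read off.
\begin{cor}
For $k\ge1$,
\[
t(\{\bar1\}_k)=\frac{(-1)^{\lceil k/2\rceil}}{k!}\left(\frac\pi4\right)^k
\quad\text{and}\quad
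t(\{\bar3\}_k)=\frac32\cdot\frac{(-1)^{\lceil k/2\rceil}}{(3k)!}
\left(\frac\pi2\right)^{3k}.
\]
\end{cor}
\begin{proof}
The first formula is the Taylor expansion of the case $n=1$. For $n=3$,
the three angles $\theta=\pi\omega x/4$ add up to zero. Write each
factor as $\sqrt2\cos(\theta+\frac\pi4)$ and apply
\begin{multline*}
4\cos u\cos v\cos w=\cos(u+v+w)+\cos(v+w-u)\\
+\cos(w+u-v)+\cos(u+v-w).
\end{multline*}
The product becomes
\[
-\frac12+\frac12\sum_{\omega^3=1}
\left(\cos\frac{\pi\omega x}2+\sin\frac{\pi\omega x}2\right),
\]
in which $x^{3k}$ has coefficient
$\frac32(-1)^{\lfloor3k/2\rfloor}(\pi/2)^{3k}/(3k)!$. Finally,
$\lfloor3k/2\rfloor+\lceil k/2\rceil=2k$ is even.
\end{proof}

\end{document}
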